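\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\uRep}{\underline{\operatorname{Re}}\!\operatorname{p}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\black}{\bullet}
\newcommand{\white}{\circ}

\begin{document}

\title[Mixed tensor powers and the hook theorem]{Mixed tensor powers for general linear supergroups and the hook theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

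\begin{abstract}
We give a short proof of the theorem of Comes and Wilson that the indecomposable summands of mixed tensor powers for $\gl(m|n)$ are classified by $(m|n)$-cross bipartitions. The theorem is deduced directly from Schur-Weyl duality for covariant tensor powers. No decomposition numbers, cap diagrams or supersymmetric character formulas are needed.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Let $V$ be the natural representation of the Lie superalgebra $\g=\gl(m|n)$ over a field $\K$ of characteristic zero. Sergeev \cite{Ser} and Berele and Regev \cite{BR} showed that $V^{\otimes r}$ is governed by the symmetric group $\Sigma_r$, and that the partitions $\alpha$ which occur are those with $\alpha_{m+1}\leq n$. We refer to this as the \emph{hook theorem}. The \emph{mixed tensor powers}
$$T(r,s)=V^{\otimes r}\otimes (V^*)^{\otimes s}$$
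are harder to decompose, since they need not be semisimple. Their indecomposable summands were classified by Comes and Wilson \cite{CW}. The purpose of this note is to show that their classification follows quickly from the hook theorem.

\subsection{}
A \emph{bipartition} is a pair $\lambda=(\lambda^\black,\lambda^\white)$ of partitions. We write $\lambda\vdash(r,s)$ if these have sizes $r$ and $s$, and we put
$$\Lambda_{r,s}=\{\lambda \mid \lambda\vdash(r-i,s-i)\text{ for some }0\leq i\leq\min(r,s)\}.$$
One says that $\lambda$ is \emph{$(m|n)$-cross} if
$$\lambda^\black_{k+1}+\lambda^\white_{m-k+1}\leq n\quad\text{for some }0\leq k\leq m.$$
Each bipartition labels an object $L(\lambda)$ of Deligne's category $\uRep(GL_{m-n})$, and $V$ determines a tensor functor $F_{m|n}$ from this category to the category $\Rep(\g)$ of finite-dimensional $\g$-modules. The definitions are recalled in \S\ref{category}.

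\begin{theorem}[{\cite[Theorem 1.2.3]{CW}}]\label{main}
Let $m,n\geq 0$, and put $W(\lambda)=F_{m|n}(L(\lambda))$.
\begin{enumerate}
\item The module $W(\lambda)$ is indecomposable if $\lambda$ is $(m|n)$-cross, and is zero otherwise.
\item For each indecomposable summand $X$ of $T(r,s)$ there is exactly one $(m|n)$-cross bipartition $\lambda\in\Lambda_{r,s}$ with $X\cong W(\lambda)$.
\end{enumerate}
\end{theorem}

Here and below, indecomposable modules are non-zero by convention.

The difficulty lies in deciding when $W(\lambda)$ vanishes. In \cite{CW} this is done by lifting idempotents to a generic parameter, using the decomposition numbers of Cox and De Visscher \cite{CD} to find the character of $W(\lambda)$, and evaluating a determinant. Brundan and Stroppel \cite{BS} gave a second proof through Khovanov's arc algebra, which Hirota \cite{Hir} has recently revisited using tensor product categorifications. Coulembier \cite{Cou} describes the kernel of $F_{m|n}$ as part of a classification of tensor ideals; multiplicities in cell modules are an input there too. These approaches yield further results, such as characters and socles, which we neither use nor reprove.

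Our proof rests on the following point. The object $L(\lambda)$ is the image of a primitive idempotent $e_\lambda$ of a walled Brauer algebra. This idempotent is hard to write down, but modulo diagrams containing a cap it is a product $z_\lambda$ of two Young idempotents, and nothing more about it is needed.
\begin{itemize}
\item If $\lambda$ is $(m|n)$-cross, we choose a subspace $U\subset V$ for which $z_\lambda$ is non-zero on $U^{\otimes r}\otimes(U^\perp)^{\otimes s}$. Caps annihilate this space, so $e_\lambda$ is non-zero on it too.
\item If $\lambda$ is not $(m|n)$-cross, we take the central idempotent of the $(m+1)\times(n+1)$ rectangle, which acts as zero, and bend some of its strands. Discarding diagrams with caps then amounts to restricting a character to a Young subgroup, and this shows that $e_\lambda$ lies in the ideal generated by the bent element.
\end{itemize}

Several ingredients are borrowed. The definition of $e_\lambda$, the use of bending to prove fullness, and the use of local endomorphism rings in \S\ref{summands} come from \cite{CW}; bending is the map called flip in \cite[\S2]{BS}. The two ways of cutting up $\lambda$ in \S\ref{vanishing} are also those of \cite[\S8.7]{CW}, where they serve in character computations. Tensors annihilated by all contractions are a classical tool \cite{Wey}, used for mixed tensors of $GL_m$ in \cite{Koi,BCH}. The Littlewood-Richardson coefficients of a rectangle are well known, and they also appear in \cite[\S1.2]{Cou}. What we believe to be new is the direct proof of the vanishing criterion by the two steps above.

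\subsection{}
In \S\ref{preliminaries} we state the facts about symmetric groups that we use, including the hook theorem. In \S\ref{category} we recall Deligne's category and prove two short lemmas about it. In \S\ref{summands} we show that the non-zero $W(\lambda)$ classify the indecomposable summands, and in \S\ref{vanishing} we determine which $W(\lambda)$ are non-zero. No result of \cite{CW} is assumed.

\section{Preliminaries on symmetric groups}\label{preliminaries}

This section fixes notation and collects classical material, for which \cite{FH} is a general reference. The integers $m,n\geq0$ are fixed throughout.

\subsection{Simple modules}\label{simples}
For a partition $\alpha$ of $r$, let $S^\alpha$ be the corresponding simple $\K\Sigma_r$-module and $\chi^\alpha$ its character. Choose a primitive idempotent $z_\alpha$ with $\K\Sigma_r z_\alpha\cong S^\alpha$. Thus $z_\alpha$ is non-zero on a module exactly when $S^\alpha$ occurs in it. By the \emph{branching rule}, if the Young diagram of $\alpha$ is contained in that of $\gamma$, then $S^\alpha$ occurs in the restriction of $S^\gamma$ to the subgroup permuting any chosen $|\alpha|$ letters.

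The algebra $H_{r,s}=\K[\Sigma_r\times\Sigma_s]$ is split semisimple. Its simple modules and the corresponding primitive idempotents are
$$S^\lambda=S^{\lambda^\black}\boxtimes S^{\lambda^\white},\qquad z_\lambda=z_{\lambda^\black}\otimes z_{\lambda^\white}\qquad(\lambda\vdash(r,s)).$$
Consequently the $z_\lambda$ together generate $H_{r,s}$ as a two-sided ideal, we have $z_\mu H_{r,s}z_\lambda=0$ for $\mu\neq\lambda$, and a two-sided ideal which does not annihilate $S^\lambda$ contains $z_\lambda$.

\subsection{The rectangle}
Let $\rho$ be the partition with $m+1$ parts equal to $n+1$.

\begin{lemma}\label{rectangle}
Let $\alpha\vdash a$ and $\beta\vdash b$ have at most $m+1$ non-zero parts, and suppose $\alpha_i+\beta_{m+2-i}=n+1$ for $1\leq i\leq m+1$. Then $\sum_{h\in\Sigma_a\times\Sigma_b}\chi^\rho(h)h$ is non-zero on $S^\alpha\boxtimes S^\beta$.
\end{lemma}

\begin{proof}
By orthogonality of characters its trace is $a!\,b!\,c$, where $c$ is the multiplicity of $S^\alpha\boxtimes S^\beta$ in the restriction of $S^\rho$. Write $E_\gamma$ for the simple $GL_{m+1}(\mathbb C)$-module of highest weight $\gamma$. The Littlewood-Richardson coefficient $c$ is also the multiplicity of $E_\rho=\det^{n+1}$ in $E_\alpha\otimes E_\beta$ (see \cite[\S4.3 and \S6.1]{FH}). The simple module $E_\alpha^*\otimes\det^{n+1}$ has highest weight $(n+1-\alpha_{m+1},\ldots,n+1-\alpha_1)=\beta$, so $c=1$ by Schur's lemma.
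\end{proof}

\subsection{The hook theorem}
The following is the only result on Lie superalgebras that we require.

\begin{theorem}[\cite{Ser,BR}]\label{hook}
Let $U$ be a superspace of dimension $(k|l)$, and let $\Sigma_p$ permute the factors of $U^{\otimes p}$ according to the sign rule.
\begin{enumerate}
\item The map $\K\Sigma_p\to\End_{\gl(U)}(U^{\otimes p})$ is surjective.
\item For $\alpha\vdash p$, the module $S^\alpha$ occurs in $U^{\otimes p}$ if and only if $\alpha_{k+1}\leq l$.
\end{enumerate}
\end{theorem}

Both parts concern ranks of linear maps defined over $\mathbb Q$, so the choice of $\K$ is immaterial.

\section{Deligne's category and the functor $F_{m|n}$}\label{category}

Here we define the modules $W(\lambda)$, following \cite[\S10]{Del} and \cite{CW}. Put $\delta=m-n$.

\subsection{Diagrams}\label{diagrams}
Let $w,w'$ be words in the letters $\black,\white$, with $w$ written in a bottom row and $w'$ in a top row. A \emph{diagram} from $w$ to $w'$ is a perfect matching of the letters, in which edges between the rows join equal colours and edges within a row join opposite colours. An edge within the bottom row is a \emph{cap}, and an edge within the top row is a \emph{cup}. The diagrams form a basis of $\Hom(w,w')$. They are composed by stacking, each closed loop being replaced by a factor $\delta$, and tensored by juxtaposition. This gives a rigid symmetric monoidal category, from which $\uRep(GL_\delta)$ is obtained by adjoining direct sums and images of idempotents.

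Put $w_{r,s}=\black^r\white^s$, and let $B_{r,s}=\End(w_{r,s})$ be the walled Brauer algebra. A diagram in $B_{r,s}$ has as many cups as caps. The diagrams without caps form a copy of $\Sigma_r\times\Sigma_s$: the pair $(\sigma,\tau)$ joins the $i$th black letter below to the $\sigma(i)$th above, and the $j$th white letter below to the $\tau(j)$th above. The remaining diagrams span a two-sided ideal $J_{r,s}$. Thus $B_{r,s}=H_{r,s}\oplus J_{r,s}$, and the projection
$$\pi:B_{r,s}\to H_{r,s}$$
is an algebra homomorphism.

A \emph{contraction} is a diagram $w_{r,s}\to w_{r-1,s-1}$ with one cap, whose other edges join the remaining letters in order. We will use two facts:
\begin{enumerate}
\item[(J1)] Each diagram in $J_{r,s}$ is a contraction followed by a diagram $w_{r-1,s-1}\to w_{r,s}$.
\item[(J2)] An element of $B_{r,s}$ which factors through $w_{r-i,s-i}$, with $i>0$, lies in $J_{r,s}$.
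\end{enumerate}
For (J1), split off one cap. For (J2), note that every diagram $w_{r,s}\to w_{r-i,s-i}$ has a cap, which survives when another diagram is stacked on top.

\subsection{The idempotents $e_\lambda$}
Let $\lambda\vdash(r,s)$, and write $z_\lambda$ as a sum of orthogonal primitive idempotents of $B_{r,s}$. As $\pi(z_\lambda)=z_\lambda$ is primitive in $H_{r,s}$, exactly one of them survives under $\pi$. Call it $e_\lambda$, so that
$$\pi(e_\lambda)=z_\lambda,$$
and let $L(\lambda)$ be its image. The choices do not affect $L(\lambda)$ up to isomorphism, since $B_{r,s}e_\lambda$ is the projective cover of $S^\lambda$, regarded as a $B_{r,s}$-module through $\pi$. Because $e_\lambda$ is primitive, the finite-dimensional algebra $e_\lambda B_{r,s}e_\lambda$ is local. In particular, each of its elements is nilpotent or invertible.

\begin{lemma}\label{ideal}
Let $\lambda\vdash(r,s)$, and let $N$ be a two-sided ideal of $B_{r,s}$. If $\pi(N)$ does not annihilate $S^\lambda$, then $e_\lambda\in N$.
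\end{lemma}

\begin{proof}
Since $\pi(N)$ is a two-sided ideal of $H_{r,s}$, there is $x\in N$ with $\pi(x)=z_\lambda$. Then $\pi(e_\lambda xe_\lambda)=z_\lambda$, so $e_\lambda xe_\lambda\in N$ is not nilpotent. It is therefore invertible in $e_\lambda B_{r,s}e_\lambda$, and $e_\lambda\in N$.
\end{proof}

\subsection{The functor $F_{m|n}$}
As $V$ has superdimension $\delta$, there is a $\K$-linear symmetric monoidal functor
$$F=F_{m|n}:\uRep(GL_\delta)\to\Rep(\g),\qquad F(w_{r,s})=T(r,s)$$
(see \cite[Proposition 10.3]{Del}). It sends crossings to signed flips, caps to evaluations and cups to coevaluations. For $\lambda\vdash(r,s)$ we have $W(\lambda)=F(e_\lambda)T(r,s)$. The weight of a vector in a mixed tensor power determines its parity, so all homomorphisms between these modules are even.

\subsection{Bending}
Suppose $r+s'=r'+s=p$. In a rigid symmetric monoidal category with braiding $c$, there is a bijection
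\begin{gather*}
\Hom(A\otimes C',A'\otimes C)\to\Hom(A\otimes C^*,A'\otimes C'^*),\qquad f\mapsto f^\flat,\\
f^\flat=(\id_{A'}\otimes(\ev_C\, c_{C,C^*})\otimes\id_{C'^*})(f\otimes c_{C'^*,C^*})(\id_A\otimes\coev_{C'}\otimes\id_{C^*}),
\end{gather*}
whose inverse bends the strands back. Taking $A,A',C,C'$ to be the $r$th, $r'$th, $s$th and $s'$th tensor powers of $\black$, or of $V$, we obtain linear bijections
$$\K\Sigma_p\to\Hom(w_{r,s},w_{r',s'}),\qquad \End_\g(V^{\otimes p})\to\Hom_\g(T(r,s),T(r',s')).$$
Here the dual of a tensor power is paired with it factor by factor, in order. Since $F$ preserves all the structure involved,
\begin{equation}\label{bend}
F(f^\flat)=F(f)^\flat.
\end{equation}
On a permutation diagram, $\flat$ moves the last $s'$ bottom letters to the top row and the last $s$ top letters to the bottom row. The moved letters become white, and they keep their order and their edges.

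\begin{lemma}\label{bending}
\emph{(1)} The map $F:\Hom(w_{r,s},w_{r',s'})\to\Hom_\g(T(r,s),T(r',s'))$ is surjective for all $r,s,r',s'$. Its target is zero unless $r-s=r'-s'$.

\emph{(2)} For $(r',s')=(r,s)$ and $g\in\Sigma_{r+s}$,
$$\pi(g^\flat)=\begin{cases}(\sigma,\tau^{-1})&\text{if }g=(\sigma,\tau)\in\Sigma_r\times\Sigma_s,\\ 0&\text{otherwise.}\end{cases}$$
\end{lemma}

\begin{proof}
(1) The identity matrix in $\g$ acts on $T(r,s)$ as $r-s$, which gives the second assertion. If $r-s=r'-s'$, the first follows from \eqref{bend} and Theorem \ref{hook}(1).

(2) If $g\notin\Sigma_r\times\Sigma_s$, then $g(i)>r$ for some $i\leq r$, and this edge becomes a cap. Otherwise the first $r$ edges are unchanged and the last $s$ are turned upside down.
\end{proof}

\section{Indecomposable summands of $T(r,s)$}\label{summands}

This section contains the formal part of Theorem \ref{main}. Compare \cite[\S4.6 and \S4.7]{CW}, where it is derived from the classification of simple $B_{r,s}$-modules in \cite{CDDM}. That classification is not needed here.

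\subsection{Classification by the non-zero $W(\lambda)$}

\begin{proposition}\label{formal}
\emph{(1)} Each $W(\lambda)$ is zero or indecomposable.

\emph{(2)} Each indecomposable summand of $T(r,s)$ is isomorphic to $W(\lambda)$ for some $\lambda\in\Lambda_{r,s}$.

\emph{(3)} If $W(\lambda)\cong W(\mu)\neq0$, then $\lambda=\mu$.
\end{proposition}

\begin{proof}
(1) Let $\lambda\vdash(r,s)$. By Lemma \ref{bending}(1), $\End_\g W(\lambda)$ is a quotient of the local algebra $e_\lambda B_{r,s}e_\lambda$. Hence it is zero or local.

(2) The $z_\lambda$ generate $H_{r,s}$ as an ideal, so
$$1\in J_{r,s}+\sum_{\lambda\vdash(r,s)}B_{r,s}e_\lambda B_{r,s}.$$
Apply $F$ and use (J1). The identity of $T(r,s)$ is then a finite sum of maps, each factoring through some $W(\lambda)$ with $\lambda\vdash(r,s)$ or, if $rs>0$, through $T(r-1,s-1)$. So $T(r,s)$ is a summand of a finite direct sum of these modules. The claim follows from (1), the Krull-Schmidt theorem and induction on $\min(r,s)$.

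(3) By Lemma \ref{bending}(1) and symmetry, we may assume $\lambda\vdash(r,s)$ and $\mu\vdash(r-i,s-i)$ with $i\geq0$. By the same lemma, an isomorphism $W(\lambda)\to W(\mu)$ and its inverse lift to
$$f\in e_\mu\Hom(w_{r,s},w_{r-i,s-i})e_\lambda,\qquad f'\in e_\lambda\Hom(w_{r-i,s-i},w_{r,s})e_\mu.$$
As $F(f'f)=F(e_\lambda)$ is a non-zero idempotent, $f'f$ is not nilpotent. So it is invertible in $e_\lambda B_{r,s}e_\lambda$, and hence $\pi(f'f)\neq0$. By (J2) this forces $i=0$. Now $\pi(f)$ is a non-zero element of $z_\mu H_{r,s}z_\lambda$, so $\lambda=\mu$.
\end{proof}

\section{The vanishing criterion}\label{vanishing}

It remains to show that $W(\lambda)\neq0$ exactly when $\lambda$ is $(m|n)$-cross. Each direction comes from the corresponding direction of Theorem \ref{hook}(2). Fix $\lambda\vdash(r,s)$.

\subsection{Cross bipartitions}

\begin{lemma}\label{nonzero}
For an $(m|n)$-cross bipartition $\lambda$, the module $W(\lambda)$ is non-zero.
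\end{lemma}

\begin{proof}
Choose $0\leq k\leq m$ with $\lambda^\black_{k+1}+\lambda^\white_{m-k+1}\leq n$, and put $l=\lambda^\black_{k+1}$. Let $U\subset V$ be a graded subspace of dimension $(k|l)$. Its annihilator $U^\perp\subset V^*$ has dimension $(m-k|n-l)$. Consider the subspace
$$M=U^{\otimes r}\otimes(U^\perp)^{\otimes s}\subset T(r,s).$$
A contraction pairs a factor $V$ with a factor $V^*$, so it annihilates $M$. By (J1), so does all of $J_{r,s}$. Since $e_\lambda-z_\lambda\in J_{r,s}$, we get
$$W(\lambda)\supset F(e_\lambda)M=F(z_\lambda)M=z_{\lambda^\black}U^{\otimes r}\otimes z_{\lambda^\white}(U^\perp)^{\otimes s}.$$
Both factors on the right are non-zero by Theorem \ref{hook}(2), because $\lambda^\black_{k+1}\leq l$ and $\lambda^\white_{m-k+1}\leq n-l$.
\end{proof}

\subsection{The remaining bipartitions}

\begin{lemma}\label{zero}
If $\lambda$ is not $(m|n)$-cross, then $W(\lambda)=0$.
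\end{lemma}

\begin{proof}
By assumption $\lambda^\black_i+\lambda^\white_{m+2-i}\geq n+1$ for $1\leq i\leq m+1$. Define partitions $\alpha\vdash a$ and $\beta\vdash b$, with at most $m+1$ non-zero parts, by
$$\alpha_i=\min(\lambda^\black_i,n+1),\qquad \beta_{m+2-i}=n+1-\alpha_i\qquad(1\leq i\leq m+1).$$
Then $\alpha\subset\lambda^\black$, $\beta\subset\lambda^\white$ and $a+b=|\rho|$. The element
$$x=\sum_{g\in\Sigma_{a+b}}\chi^\rho(g)\,g$$
is a multiple of the central idempotent belonging to $S^\rho$. As $\rho_{m+1}>n$, Theorem \ref{hook}(2) gives $F(x)=0$. Bend $x$ to obtain $x^\flat\in B_{a,b}$, and put
$$y=\id_\black^{\otimes(r-a)}\otimes x^\flat\otimes\id_\white^{\otimes(s-b)}\in B_{r,s}.$$
By \eqref{bend}, $y$ lies in the kernel $N$ of $F:B_{r,s}\to\End_\g T(r,s)$.

Let $\Sigma_a\times\Sigma_b\subset\Sigma_r\times\Sigma_s$ permute the last $a$ black letters and the first $b$ white letters. Since $(\sigma,\tau^{-1})$ is conjugate to $(\sigma,\tau)$, Lemma \ref{bending}(2) gives
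$$\pi(y)=\sum_{h\in\Sigma_a\times\Sigma_b}\chi^\rho(h)\,h.$$
This element is non-zero on $S^\alpha\boxtimes S^\beta$ by Lemma \ref{rectangle}, and $S^\alpha\boxtimes S^\beta$ occurs in the restriction of $S^\lambda$ by the branching rule. Hence $\pi(N)$ does not annihilate $S^\lambda$. By Lemma \ref{ideal} we have $e_\lambda\in N$, that is, $W(\lambda)=0$.
\end{proof}

\begin{example}
Take $m=n=1$, so that $\rho=(2,2)$.

(1) The bipartition $\lambda=((3),(1))$ is $(1|1)$-cross, with $k=1$ and $l=0$. Here $U$ is spanned by an even vector $v$, and $U^\perp$ by an odd functional $\xi$. The proof of Lemma \ref{nonzero} exhibits the vector $v\otimes v\otimes v\otimes\xi\in W(\lambda)$.

(2) The bipartition $\lambda=((2,1),(1))$ is not $(1|1)$-cross, and $(\alpha,\beta)=\lambda$. We find $\pi(y)=2-(1\,2\,3)-(1\,3\,2)$, which acts on $S^\lambda$ as the scalar $3$. So $W(\lambda)=0$.
\end{example}

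\subsection{Proof of Theorem \ref{main}}
Part (1) follows from Lemmas \ref{nonzero} and \ref{zero} together with Proposition \ref{formal}(1). For part (2), Proposition \ref{formal}(2) gives $\lambda\in\Lambda_{r,s}$ with $X\cong W(\lambda)$. This $\lambda$ is $(m|n)$-cross by Lemma \ref{zero}, and it is unique by Proposition \ref{formal}(3). \qed

\begin{remark}
One also recovers the exact list of summands of $T(r,s)$ given in \cite{BS}. For $r,s\geq1$, the module $T(r-1,s-1)$ is a summand of $T(r,s)$ unless $r=s=1$ and $\delta=0$. Indeed, one can insert a cup and remove it by a zigzag if $r+s>2$, or by a closed loop if $\delta\neq0$. Hence every $(m|n)$-cross $\lambda\in\Lambda_{r,s}$ occurs in $T(r,s)$, except possibly $(\varnothing,\varnothing)$ when $\delta=0$ and $r=s>0$. In that case it does not occur, by Lemma \ref{bending}(1), since every composite of diagrams $w_{0,0}\to w_{r,r}\to w_{0,0}$ contains a closed loop and so is zero.
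\end{remark}

\end{document}
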